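\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Best constants and extremals for the Carleman inequalities of Jerison and Kenig}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the value and the attainability of the best constant in the Jerison--Kenig inequality
\[
\big\||x|^{-\tau}u\big\|_{L^{\frac{2n}{n-2}}(\R^n)}\le \Lambda_n(\tau)\,\big\||x|^{-\tau}\Delta u\big\|_{L^{\frac{2n}{n+2}}(\R^n)},\qquad u\in C_0^\infty(\R^n\setminus\{0\}),
\]
where $\tau-\frac{n-2}{2}$ is positive and not an integer. In dimension three, every positive integer lies in the interior of a closed interval on which $\Lambda_3(\tau)=\frac13(\frac2\pi)^{4/3}$, the constant of the unweighted inequality. Outside these intervals the constant is larger, and extremals exist precisely when $\tau$ is not in the interior of one of them. For $n\ge5$, the constant always exceeds the unweighted one and is always attained. The same results hold for operators of any real order $\alpha$, in the ranges $\alpha<n\le\alpha+1$ and $n>\alpha+2$ respectively. In the remaining range, which contains the Laplacian on $\R^4$, we obtain a partial description.
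\end{abstract}

\section{Introduction}

We are concerned with the following borderline variational problem on $\R^n$, $n\ge3$:
\begin{equation}\label{JK}
\Lambda_n(\tau):=\sup_{u\in C_0^\infty(\R^n\setminus\{0\}),\ u\ne0}\
\frac{\big\||x|^{-\tau}u\big\|_{\frac{2n}{n-2}}}{\big\||x|^{-\tau}\Delta u\big\|_{\frac{2n}{n+2}}},
\end{equation}
where $\tau-\frac{n-2}2$ is positive and not an integer. Jerison and Kenig \cite{JK} proved that $\Lambda_n(\tau)$ is bounded in terms of $n$ and the distance from $\tau-\frac{n-2}{2}$ to the integers. From this they deduced strong unique continuation for $-\Delta+V$ with $V\in L^{n/2}_{loc}$.

Inequalities of this type have been studied extensively. See Stein's appendix to \cite{JK} for Lorentz spaces, Jerison \cite{Jerison} for a proof by spectral projections, and Kenig, Ruiz and Sogge \cite{KRS} for exponential weights. Choulli and Takase \cite{CT} recently made explicit the dependence on the distance to the excluded values of $\tau$. All these bounds contain unspecified constants. To our knowledge, neither the value of $\Lambda_n(\tau)$ nor the existence of extremals was known for any $\tau$ in the above range.

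The unweighted problem is classical. Its best constant is $S_n^{-1}$, where $S_n$ is the best constant in $S_n\|u\|^2_{2n/(n-2)}\le\|\nabla u\|_2^2$, and its extremals were found by Lieb \cite{Lieb}. For $|\tau|<\frac{n-2}2$, one has a Stein--Weiss inequality \cite{SW}, whose kernel is positive. In the range of (\ref{JK}) the kernel changes sign, and rearrangement is not available. Compactness can also be lost in two ways: through dilations about the origin, and through concentration at any other point.

We say that $\Lambda_n(\tau)$ is attained if the supremum is achieved in the completion of $C_0^\infty(\R^n\setminus\{0\})$ for the norm in the denominator of (\ref{JK}). Our main result is the following.

\begin{theorem}\label{ThLap}
Let $N\ge1$ be an integer, and let $N-1<\tau-\frac{n-2}2<N$.
\begin{enumerate}
\item If $n=3$, there are numbers $N-\frac12<\tau_N^-<N<\tau_N^+<N+\frac12$ such that
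\[
\Lambda_3(\tau)=S_3^{-1}=\tfrac13\big(\tfrac2\pi\big)^{4/3}\qquad\text{for }\tau\in[\tau_N^-,\tau_N^+],
\]
and $\Lambda_3(\tau)>S_3^{-1}$ otherwise. Moreover, $\Lambda_3(\tau)$ is attained if and only if $\tau\notin(\tau_N^-,\tau_N^+)$.
\item If $n\ge5$, then $\Lambda_n(\tau)>S_n^{-1}$, and $\Lambda_n(\tau)$ is attained.
\end{enumerate}
\end{theorem}

A special role for dimension three is familiar from the problem of Brezis and Nirenberg \cite{BN}. The closest results that we know concern the Helmholtz resolvent. On $\R^3$ its kernel is dominated by the Newtonian one, a fact used by Frank \cite{Frank}. \'Ev\'equoz and Ye\c{s}il \cite{EY} showed that the associated critical dual problem has no ground state for $n=3$, and has one for $n\ge4$. Theorem \ref{ThLap} differs from these in that both behaviours occur in dimension three, infinitely often. Extremals also exist at the thresholds $\tau_N^\pm$, whereas Druet \cite{Druet} proved that there are none at the threshold of the three-dimensional Brezis--Nirenberg problem.

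We shall work with the integral operators of arbitrary order through which (\ref{JK}) is estimated in \cite{JK}. Let $n\ge2$ and $0<\lambda<n$, so that the order is $\alpha=n-\lambda$, and set
\[
p=\frac{2n}{2n-\lambda},\qquad q=p'=\frac{2n}{\lambda}.
\]
For an integer $N\ge1$, remove from $|x-y|^{-\lambda}$ its Taylor polynomial of degree $N-1$ at $x=0$:
\[
k_N(x,y):=|x-y|^{-\lambda}-\sum_{\ell=0}^{N-1}C_\ell(c)\,\frac{|x|^\ell}{|y|^{\ell+\lambda}},\qquad c=\frac{x\cdot y}{|x||y|}.
\]
Here the $C_\ell$ are the Gegenbauer polynomials, given by $(1-2cr+r^2)^{-\lambda/2}=\sum_\ell C_\ell(c)r^\ell$. For $\tau$ in the interval $J_N:=(N-1+\frac\lambda2,\,N+\frac\lambda2)$, define
\[
T_\tau f(x):=\int_{\R^n}\Big(\frac{|y|}{|x|}\Big)^{\tau}k_N(x,y)f(y)\,dy,\qquad \mu(\tau):=\|T_\tau\|_{L^p\to L^q}.
\]
Let $If:=|x|^{-\lambda}*f$. By \cite{Lieb}, its norm from $L^p$ to $L^q$ is
\[
H:=\pi^{\lambda/2}\,\frac{\Gamma(\frac{n-\lambda}2)}{\Gamma(n-\frac\lambda2)}\Big(\frac{\Gamma(\frac n2)}{\Gamma(n)}\Big)^{\frac\lambda n-1}.
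\]

\begin{theorem}\label{ThGen}
Let $n\ge2$, $0<\lambda<n$ and $N\ge1$. Then $\mu\ge H$ on $J_N$, and the set
$E_N:=\{\tau\in J_N:\mu(\tau)=H\}$ is a compact interval, possibly empty or a single point. The norm $\mu(\tau)$ is attained for $\tau\notin E_N$, and is not attained for $\tau$ in the interior of $E_N$. Furthermore:
\begin{enumerate}
\item If $\lambda<2$, then $\mu(\tau)$ is attained at the endpoints of $E_N$.
\item If $\lambda\le1$, then $N$ is an interior point of $E_N$.
\item If $\lambda>2$, then $E_N$ is empty.
\end{enumerate}
\end{theorem}

Theorem \ref{ThLap} is the case $\lambda=n-2$. The case $\lambda=n-2m$ gives the corresponding statements for $(-\Delta)^m$, in dimensions $n=2m+1$ and $n\ge2m+3$. We do not decide whether $E_N$ is empty when $1<\lambda\le2$, so the answer for the Laplacian on $\R^4$ remains incomplete. Nor do we compute $\tau_N^\pm$.

One ingredient of the proof is a pointwise bound. Sawyer \cite{Sawyer} proved it with an unspecified constant on the right-hand side, and in that form it was later used by Kinzebulatov and Shartser \cite{KS} and by Seo \cite{Seo}. In Section 3, we show that the constant can be taken to be one.

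\begin{theorem}\label{ThPt}
If $0<\lambda\le1$ and $N\ge1$, then for $y\ne0$ and $x\ne y$,
\begin{equation}\label{pt}
|k_N(x,y)|\le\Big(\frac{|x|}{|y|}\Big)^N|x-y|^{-\lambda},
\end{equation}
with strict inequality for almost every $(x,y)$.
\end{theorem}

This gives the value of $\mu(\tau)$ only at $\tau=N$. In Section 4, we treat the other values by comparing maximizing sequences with the concentration level $H$, as in \cite{BN} and \cite{Lions}. For a bubble of size $\varepsilon$ centred away from the origin, two effects compete. The weights produce a gain of order $\varepsilon^2$, while the Taylor polynomial produces a loss of order $\varepsilon^\lambda$. The main step is to show that for $\lambda<2$ the loss prevails along every concentrating sequence, and not only along exact bubbles.

\section{Preliminaries and the functional setting}

Functions are real valued unless stated otherwise, and $\langle g,f\rangle=\int gf\,dx$. We fix $N\ge1$ and a unit vector $e$. The letter $A$ denotes constants that may change from line to line.

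Allowing complex functions does not change $\mu(\tau)$. Indeed, since $p\le q$, Minkowski's inequality gives
\[
\|{\rm Re}(e^{i\theta}T_\tau f)\|_{L^q_\theta L^q_x}\le\mu(\tau)\|{\rm Re}(e^{i\theta}f)\|_{L^q_\theta L^p_x}\le\mu(\tau)\|{\rm Re}(e^{i\theta}f)\|_{L^p_xL^q_\theta},
\]
and the two outer norms are the same multiple of $\|T_\tau f\|_q$ and of $\|f\|_p$.

We recall what we need about the operator $I$, which is positive definite. Let
\[
U_{a,\varepsilon}(x):=\gamma\Big(\frac{\varepsilon}{\varepsilon^2+|x-a|^2}\Big)^{n/p},\qquad a\in\R^n,\ \varepsilon>0,
\]
with $\gamma>0$ chosen so that $\|U_{a,\varepsilon}\|_p=1$. Let $\mathcal M$ be the set of real multiples of these functions. By Lieb's theorem \cite{Lieb}, $\mathcal M$ is the set of equality cases in $\langle h,Ih\rangle\le H\|h\|_p^2$, and $IU_{a,\varepsilon}=HU_{a,\varepsilon}^{p-1}$. Hence, for each fixed ball $B$ centred at $e$, as $\varepsilon\to0$,
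\begin{equation}\label{bubble}
\|U_{e,\varepsilon}\|_1=\|U_{0,1}\|_1\,\varepsilon^{\lambda/2},\qquad
\|\one_{B^c}U_{e,\varepsilon}\|_p=O(\varepsilon^{n/p}),\qquad
\|\one_{B^c}IU_{e,\varepsilon}\|_q=O(\varepsilon^{\lambda/2}).
\end{equation}
Note that $n/p>\lambda/2$.

We also use the stability estimate that Carlen \cite{Carlen} derived from \cite{CFW} by duality; see also \cite{CLT}. It states that for $0<\lambda<n$ there is $\kappa=\kappa(n,\lambda)>0$ such that
\begin{equation}\label{stab}
H\|h\|_p^2-\langle h,Ih\rangle\ge\kappa\inf_{U\in\mathcal M}\|h-U\|_p^2\qquad\text{for all }h\in L^p(\R^n).
\end{equation}
Finally, we use the inequality of Ball, Carlen and Lieb \cite{BCL}, valid for $1<p\le2$:
\begin{equation}\label{BCL}
\Big\|\frac{f+g}2\Big\|_p^2+(p-1)\Big\|\frac{f-g}2\Big\|_p^2\le\frac{\|f\|_p^2+\|g\|_p^2}2 .
\end{equation}

Consider now the cylinder $Z=\R\times S^{n-1}$. For $r=p$ and $r=q$, the map $f\mapsto e^{ns/r}f(e^s\omega)$ is an isometry from $L^r(\R^n)$ onto $L^r(Z)$. It turns the norm-preserving dilations into translations in $s$. Put
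\[
t=\log\frac{|x|}{|y|},\qquad d=(2\cosh t-2c)^{1/2}\ge|t|.
\]
Passing to $Z$ multiplies kernels by $(|x||y|)^{\lambda/2}$. The kernels of $I$ and $T_\tau$ thus become $d^{-\lambda}$ and
\[
K_\tau(t,c)=e^{-\tau t}\Big(d^{-\lambda}-\sum_{\ell<N}C_\ell(c)e^{(\ell+\frac\lambda2)t}\Big).
\]
For $t<0$, we have $d^{-\lambda}=\sum_{\ell\ge0}C_\ell(c)e^{(\ell+\lambda/2)t}$. Therefore, uniformly for $\tau\in J_N$,
\begin{equation}\label{tails}
K_\tau(t,c)=\begin{cases}
e^{(N+\frac\lambda2-\tau)t}\big(C_N(c)+O(e^{t})\big),&t\le-1,\\[2pt]
-e^{(N-1+\frac\lambda2-\tau)t}\big(C_{N-1}(c)+O(e^{-\min\{1,\lambda\}t})\big),&t\ge1.
\end{cases}
\end{equation}
For $|t|\le1$, we have $|e^{-\tau t}-1|d^{-\lambda}\le Ad^{1-\lambda}$. It follows that for $\tau$ in a compact subset of $J_N$, there is $\beta>0$ such that the kernel of
\[
R_\tau:=T_\tau-I
\]
satisfies
\begin{equation}\label{maj}
|K_\tau-d^{-\lambda}|\le A\,b,\qquad b:=e^{-\beta|t|}\big(1+d^{1-\lambda}\one_{\{d\le1\}}\big).
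\end{equation}
As a function of either point of $Z$, the majorant $b$ belongs to $L^{n/\lambda}(Z)$. When $\lambda<2$, it also belongs to $L^q(Z)$, since $(\lambda-1)q<n$.

We call a bounded sequence $(f_j)$ in $L^p(\R^n)$ \emph{vanishing} if $r_j^{n/p}f_j(r_j\,\cdot)\rightharpoonup0$ for every choice of $r_j>0$.

\begin{lemma}\label{basic}
The map $\tau\mapsto T_\tau$ is continuous from $J_N$ to the bounded operators $L^p\to L^q$. For each $\tau\in J_N$, the following hold.
\begin{enumerate}
\item If $f_j\rightharpoonup f$ in $L^p$, then $T_\tau f_j\to T_\tau f$ in $L^1_{loc}(\R^n\setminus\{0\})$. The same is true of the transpose $T_\tau^*$.
\item If $(f_j)$ is vanishing, then $\|R_\tau f_j\|_q\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Young's inequality, a kernel on $Z$ that depends only on $(t,c)$ defines an operator $L^p\to L^q$ whose norm is at most the $L^{n/\lambda}(Z)$ norm of the kernel. Boundedness and continuity then follow from (\ref{maj}) and dominated convergence.

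It also follows that $R_\tau$ is a norm limit of operators $R$ whose kernels are continuous and compactly supported in $(t,c)$. For such an $R$ and a bounded sequence $(f_j)$ in $L^p$, the functions $Rf_j$, viewed on $Z$, are bounded in $L^p\cap L^\infty$ and uniformly equicontinuous. If $f_j\rightharpoonup f$, they converge locally uniformly to $Rf$. Since $I:L^p\to L^1_{loc}$ is compact, this proves 1. If $(f_j)$ is vanishing, all translates of $Rf_j$ tend to zero locally uniformly, so $\|Rf_j\|_{L^\infty(Z)}\to0$. Interpolation with the $L^p$ bound proves 2.
\end{proof}

We shall also need the symmetric part of $T_\tau$. For bounded $f$ with compact support in $\R^n\setminus\{0\}$,
\begin{equation}\label{sym}
\langle f,R_\tau f\rangle=\iint f(x)f(y)\Big(\frac{\cosh(\tau t)-1}{|x-y|^\lambda}-\Pi_\tau(x,y)\Big)dx\,dy,
\end{equation}
where $\Pi_\tau$ is the symmetrization in $(x,y)$ of $e^{-\tau t}\sum_{\ell<N}C_\ell(c)|x|^\ell|y|^{-\ell-\lambda}$. The function $\Pi_\tau$ is continuous in $(\tau,x,y)$ for $x,y\neq0$. Since $C_0=1$ and $C_\ell(1)>0$, we have
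\begin{equation}\label{mass}
\Pi_\tau(e,e)=\sum_{\ell<N}C_\ell(1)\ge1.
\end{equation}

The next lemma connects $T_\tau$ with the differential inequalities.

\begin{lemma}\label{equiv}
Let $\lambda=n-2m>0$ with $m\ge1$ an integer, let $\sigma|x|^{-\lambda}$ be the fundamental solution of $(-\Delta)^m$, and let $\tau\in J_N$. The best constant in
\[
\big\||x|^{-\tau}u\big\|_q\le\Lambda\big\||x|^{-\tau}(-\Delta)^mu\big\|_p,\qquad u\in C_0^\infty(\R^n\setminus\{0\}),
\]
equals $\sigma\mu(\tau)$. It is attained if and only if $\mu(\tau)$ is attained.
\end{lemma}

\begin{proof}
The function $u=\sigma I((-\Delta)^mu)$ vanishes near $0$, so its Taylor polynomials at $0$ vanish. Hence
\[
|x|^{-\tau}u=\sigma T_\tau\big(|y|^{-\tau}(-\Delta)^mu\big).
\]
It remains to check that the functions $|y|^{-\tau}(-\Delta)^mu$ are dense in $L^p$. If $h\in L^q$ annihilates them, then $|y|^{-\tau}h$ is polyharmonic in $\R^n\setminus\{0\}$. Each of its spherical harmonic coefficients solves an Euler equation in $|y|$. On $Z$, each coefficient of $h$ is therefore an exponential polynomial in $s$ that belongs to $L^q(\R)$, and so it is zero. Thus $h=0$.
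\end{proof}

For $m=1$, the duality between the Sobolev and Hardy--Littlewood--Sobolev inequalities gives $\sigma H=S_n^{-1}$.

\section{Proof of Theorem \ref{ThPt}}

We begin with $\lambda=1$, where $C_\ell=P_\ell$ is the Legendre polynomial. Write $c=\cos\theta$. By continuity, we may assume that $0<\theta<\pi$ and $x\neq0$. We use the recurrence
\begin{equation}\label{rec}
(\ell+1)P_{\ell+1}=(2\ell+1)cP_\ell-\ell P_{\ell-1}.
\end{equation}

The following lemma is an instance of the Bernstein--Szeg\H{o} inequality for trigonometric polynomials. We give a direct proof.

\begin{lemma}\label{Leg}
For $N\ge1$, set $Q_N:=(P_{N-1}-cP_N)/\sin\theta$. Then $P_N^2+Q_N^2\le1$.
\end{lemma}

\begin{proof}
For $N=1$, the sum is $\cos^2\theta+\sin^2\theta$. By (\ref{rec}), we have $P_{N+1}-cP_N=-\frac N{N+1}Q_N\sin\theta$. Therefore
\begin{align*}
(P_{N+1}^2+Q_{N+1}^2)\sin^2\theta&=P_{N+1}^2-2cP_{N+1}P_N+P_N^2\\
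&=(P_{N+1}-cP_N)^2+P_N^2\sin^2\theta\le(Q_N^2+P_N^2)\sin^2\theta ,
\end{align*}
and the lemma follows by induction.
\end{proof}

For $r\ge0$, define
\[
D(r):=(1-2cr+r^2)^{1/2},\qquad S(r):=\sum_{\ell<N}P_\ell(c)r^\ell,\qquad h(r):=1-D(r)S(r).
\]
Then $|x-y|\,k_N(x,y)=h(|x|/|y|)$ and $h(0)=0$.

We have $-Dh'=D^2S'+(r-c)S$. By (\ref{rec}), the coefficients of $r^\ell$ in this polynomial cancel for $\ell\le N-2$. What remains is $-NP_Nr^{N-1}+NP_{N-1}r^N$. Thus
\[
h'(r)=Nr^{N-1}\,\frac{P_N-rP_{N-1}}{D(r)}=Nr^{N-1}\,\frac{(1-rc)P_N-(r\sin\theta)\,Q_N}{D(r)}.
\]
The vector $(1-rc,\,-r\sin\theta)$ has length $D(r)$, and no two of these vectors are parallel. The Cauchy--Schwarz inequality and Lemma \ref{Leg} therefore give $|h'(r)|\le Nr^{N-1}$, with equality for at most one $r>0$. Hence $|h(r)|<r^N$ for $r>0$. This proves the theorem for $\lambda=1$, in every dimension.

Suppose now that $0<\lambda<1$. By scaling, there is $a_\lambda>0$ such that
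\[
|x-y|^{-\lambda}=a_\lambda\int_0^\infty\big(|x-y|^2+z^2\big)^{-1/2}\,z^{-\lambda}\,dz.
\]
For $y\ne0$, we may differentiate in $x$ at $x=0$ under the integral sign. So $k_N(x,y)$ is the same average of the kernels with $\lambda=1$, evaluated at the points $(x,0)$ and $(y,z)$ of $\R^{n+1}$. By the first case,
\[
|k_N(x,y)|\le a_\lambda\int_0^\infty\frac{|x|^N}{(|y|^2+z^2)^{N/2}}\,\frac{z^{-\lambda}\,dz}{(|x-y|^2+z^2)^{1/2}}
<\Big(\frac{|x|}{|y|}\Big)^N|x-y|^{-\lambda}
\]
whenever $x\ne0$. This completes the proof. \qed

\section{Proof of Theorems \ref{ThLap} and \ref{ThGen}}

We proceed in three steps. We first study the function $\mu$, then the behaviour of maximizing sequences, and finally combine the two.

\subsection{Test functions and the dependence on $\tau$}

\begin{lemma}\label{test}
For every $\tau\in J_N$, we have $\mu(\tau)\ge H$. The inequality is strict if $\lambda>2$.
\end{lemma}

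\begin{proof}
Let $B$ be the ball with centre $e$ and radius $\frac12$, and let $f_\varepsilon=\one_BU_{e,\varepsilon}$. Then $\|f_\varepsilon\|_p\le1$, and
\[
\langle f_\varepsilon,If_\varepsilon\rangle\ge H-2\langle\one_{B^c}U_{e,\varepsilon},IU_{e,\varepsilon}\rangle=H-2H\int_{B^c}U_{e,\varepsilon}^p\ge H-A\varepsilon^n .
\]
In (\ref{sym}), the term with $\Pi_\tau$ is at most $A\|f_\varepsilon\|_1^2\le A\varepsilon^\lambda$ in absolute value. For the other term, we use $\cosh(\tau t)-1\ge\frac12\tau^2t^2$. Rescaling about $e$ and applying Fatou's lemma, we get
\[
\liminf_{\varepsilon\to0}\ \varepsilon^{-2}\iint\frac{f_\varepsilon(x)f_\varepsilon(y)\,t^2}{|x-y|^\lambda}\,dx\,dy
\ge\iint U_{0,1}(x)U_{0,1}(y)\frac{((x-y)\cdot e)^2}{|x-y|^\lambda}\,dx\,dy>0.
\]
Since $\tau>0$ and $n>\lambda$, there is $\kappa_1>0$ such that $\mu(\tau)\ge H+\kappa_1\varepsilon^2-A\varepsilon^\lambda$ for all small $\varepsilon$. Both assertions follow.
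\end{proof}

\begin{proposition}\label{interval}
The set $E_N$ is a compact interval, possibly empty or a single point. If $\tau$ is an interior point of $E_N$, then $\mu(\tau)$ is not attained.
\end{proposition}

\begin{proof}
We use complex interpolation in the exponent of the weight. For $f,g$ of norm one in $L^p$, set
\[
\Phi(\zeta):=\iint g(x)\Big(\frac{|y|}{|x|}\Big)^{\zeta}k_N(x,y)f(y)\,dx\,dy,\qquad{\rm Re}\,\zeta\in J_N.
\]
By (\ref{maj}), the integral converges absolutely and $\Phi$ is holomorphic. The imaginary part of $\zeta$ only multiplies $f$ and $g$ by functions of modulus one, so $|\Phi(\zeta)|\le\mu({\rm Re}\,\zeta)$. By the three lines theorem, $\log\mu$ is convex on $J_N$. Since $\mu$ is continuous and $\mu\ge H$, the set $E_N$ is an interval that is closed in $J_N$.

To see that it is compact, we show that $\mu\to\infty$ at both ends of $J_N$. Choose a cap $\Sigma\subset S^{n-1}$ so small that $C_N(\omega\cdot\omega')$ and $C_{N-1}(\omega\cdot\omega')$ have a positive lower bound on $\Sigma\times\Sigma$. On $Z$, take for $f$ and $g$ the indicator functions of $[1,L+1]\times\Sigma$ and $[-L-1,-1]\times\Sigma$. By (\ref{tails}), as $\tau\to N+\frac\lambda2$, the pairing $\langle g,T_\tau f\rangle$ has a limit that is at least $\kappa_2L^2-A$. Here $\kappa_2>0$ and $A$ are independent of $L$. Since $\|f\|_p\|g\|_p=(L|\Sigma|)^{2/p}$, $p>1$ and $L$ is arbitrary, we get $\mu(\tau)\to\infty$. At the other end, interchange $f$ and $g$.

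Finally, suppose that $\tau$ is interior to $E_N$ and that $\langle g,T_\tau f\rangle=H$ for some $f,g$ of norm one. Then $|\Phi|\le H$ near $\tau$, with equality at $\tau$. By the maximum principle, $\Phi\equiv H$. However, $\xi\mapsto\Phi(\tau+i\xi)$ is the Fourier transform of an integrable function of $t$, so it tends to $0$ at infinity. This is a contradiction.
\end{proof}

\subsection{Analysis of maximizing sequences}

The first result is a concentration-compactness alternative in the spirit of Lions \cite{Lions}. Its compact case follows the argument of Lieb \cite{Lieb}.

\begin{proposition}\label{alt}
Let $\tau_j\to\tau\in J_N$, and let $\|f_j\|_p=\|g_j\|_p=1$ with $\langle g_j,T_{\tau_j}f_j\rangle\to\mu(\tau)$. If $\mu(\tau)$ is not attained, then $(f_j)$ is vanishing, $\mu(\tau)=H$, and $\langle g_j,If_j\rangle\to H$.
\end{proposition}

\begin{proof}
By Lemma \ref{basic}, we may replace $\tau_j$ by $\tau$. Write $T=T_\tau$ and $\mu=\mu(\tau)$.

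Suppose that $(f_j)$ is not vanishing. After passing to a subsequence and applying the same dilation to $f_j$ and $g_j$, we may assume that $f_j\rightharpoonup f\ne0$ and that $(g_j)$ converges weakly. By Lemma \ref{basic}, along a further subsequence, $Tf_j\to Tf$ almost everywhere and $h_j:=T^*g_j$ converges almost everywhere.

Since $\langle f_j,h_j\rangle\to\mu$ and $\|h_j\|_q\le\mu$, the uniform convexity of $L^p$ gives
\[
\big\|f_j-\|h_j\|_q^{1-q}\,|h_j|^{q-2}h_j\big\|_p\to0.
\]
Hence a subsequence of $(f_j)$ converges almost everywhere, necessarily to $f$. Put $\nu=\|f\|_p^p\in(0,1]$. Applying the Brezis--Lieb lemma \cite{BL} to $f_j$ and to $Tf_j$, we obtain
\[
\mu^q=\|Tf\|_q^q+\lim_j\|T(f_j-f)\|_q^q\le\mu^q\big(\nu^{q/p}+(1-\nu)^{q/p}\big).
\]
Since $q>p$, this forces $\nu=1$ and $\|Tf\|_q=\mu$, contrary to the hypothesis.

Thus $(f_j)$ is vanishing. By Lemma \ref{basic}, $\|R_\tau f_j\|_q\to0$, and so $\langle g_j,If_j\rangle\to\mu$. This gives $\mu\le H$, and Lemma \ref{test} gives equality.
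\end{proof}

We now show that for $\lambda<2$, such sequences stay strictly below the level $H$. The estimate (\ref{stab}) alone is not sufficient, because the error terms have the same order as the deficit that it controls. We also use the fact that $p<2$, which makes it expensive to place mass away from the concentration point.

\begin{proposition}\label{repel}
Let $\lambda<2$ and $\tau_j\to\tau\in J_N$. Suppose that $\|f_j\|_p=\|g_j\|_p=1$, that $(f_j)$ is vanishing, and that $\langle g_j,If_j\rangle\to H$. Then $\langle g_j,T_{\tau_j}f_j\rangle<H$ for all large $j$.
\end{proposition}

\begin{proof}
Define $\delta_j\ge0$ by $\delta_j^2=H-\langle g_j,If_j\rangle$, so that $\delta_j\to0$.

\medskip\noindent\emph{Step 1: both functions are close to the same bubble.}
Let $v_j=\frac12(f_j+g_j)$ and $w_j=\frac12(f_j-g_j)$. Since $I$ is positive definite,
\[
\langle g_j,If_j\rangle=\langle v_j,Iv_j\rangle-\langle w_j,Iw_j\rangle\le\langle v_j,Iv_j\rangle .
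\]
By (\ref{stab}) and (\ref{BCL}),
\[
\delta_j^2\ge H(p-1)\|w_j\|_p^2+\kappa\inf_{U\in\mathcal M}\|v_j-U\|_p^2 .
\]
Hence there is $U_j\in\mathcal M$ such that
\begin{equation}\label{dec}
f_j=U_j+\varphi_j,\qquad g_j=U_j+\psi_j,\qquad\|\varphi_j\|_p+\|\psi_j\|_p\le A\delta_j .
\end{equation}
After changing the sign of both $f_j$ and $g_j$ if necessary, $U_j=\gamma_jU_{a_j,\varepsilon_j}$ with $\gamma_j\to1$.

If $|a_j|/\varepsilon_j$ were bounded along a subsequence, suitable dilates of $f_j$ would have a non-zero strong limit point. This is excluded, since $(f_j)$ is vanishing. The operators $I$ and $T_{\tau_j}$ are invariant under dilations and rotations, so we may assume that $a_j=e$ and $\varepsilon_j\to0$. Set
\[
m_j:=\varepsilon_j^{\lambda/2},\qquad s_j:=\delta_j+m_j\to0 .
\]
Let $B$ be the ball with centre $e$ and radius $\rho\le\frac12$, where $\rho$ is to be chosen. In what follows, the symbols $O$ and $o$ refer to $j\to\infty$ with $\rho$ fixed, while the constants $A$ are independent of $\rho$.

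\medskip\noindent\emph{Step 2: the mass outside $B$ is $o(s_j)$.}
By (\ref{bubble}) and (\ref{dec}), the four quantities
\[
\|\one_{B^c}f_j\|_p,\quad\|\one_{B^c}g_j\|_p,\quad\|\one_{B^c}If_j\|_q,\quad\|\one_{B^c}Ig_j\|_q
\]
are $O(s_j)$. Therefore
\begin{align*}
H-\delta_j^2&=\langle\one_Bg_j,I(\one_Bf_j)\rangle+\langle\one_{B^c}g_j,If_j\rangle+\langle\one_{B^c}f_j,Ig_j\rangle-\langle\one_{B^c}g_j,I(\one_{B^c}f_j)\rangle\\
&\le H\|\one_Bf_j\|_p\|\one_Bg_j\|_p+O(s_j^2).
\end{align*}
Now $\|\one_Bg_j\|_p\le1$ and $\|\one_Bf_j\|_p\le1-\frac1p\|\one_{B^c}f_j\|_p^p$. It follows that $\|\one_{B^c}f_j\|_p^p=O(s_j^2)$, and the same holds for $g_j$. Since $p<2$, we conclude that
\begin{equation}\label{far}
\|\one_{B^c}f_j\|_p+\|\one_{B^c}g_j\|_p=O(s_j^{2/p})=o(s_j).
\end{equation}

\medskip\noindent\emph{Step 3: reduction to the bubble.}
Write $R_j=R_{\tau_j}$. Since $\lambda<2$, the majorant $b$ in (\ref{maj}) belongs to $L^q(Z)$. By Minkowski's inequality, every $h$ supported in $B$ satisfies
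\begin{equation}\label{L1}
\|R_jh\|_q\le A\|h\|_1,\qquad\|\one_BR_jh\|_q\le\eta(\rho)\|h\|_1 .
\end{equation}
Here $\eta(\rho)$ is independent of $j$, and $\eta(\rho)\to0$ as $\rho\to0$ by the absolute continuity of the integral of $b^q$. The same bounds hold for $R_j^*$.

By (\ref{bubble}), (\ref{dec}) and H\"older's inequality, $\|\one_Bf_j\|_1+\|\one_Bg_j\|_1\le As_j$. Combining this with (\ref{far}) and the first bound in (\ref{L1}), we get
\[
\langle g_j,R_jf_j\rangle=\langle\one_Bg_j,R_j(\one_Bf_j)\rangle+o(s_j^2).
\]
Next, we expand
\[
\langle\one_Bg_j,R_j(\one_Bf_j)\rangle=\langle\one_BU_j,R_j(\one_BU_j)\rangle+\langle\one_B\psi_j,R_j(\one_Bf_j)\rangle+\langle R_j^*(\one_BU_j),\one_B\varphi_j\rangle .
\]
By the second bound in (\ref{L1}), each of the last two terms is at most $A\eta(\rho)\delta_js_j$ in absolute value.

\medskip\noindent\emph{Step 4: the contribution of the bubble.}
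On $B\times B$, we have
\[
(\cosh(\tau_jt)-1)|x-y|^{-\lambda}\le A|x-y|^{2-\lambda}\le A\rho^{2-\lambda}.
\]
By (\ref{mass}), if $\rho$ is small, the kernel in (\ref{sym}) is at most $-\frac12$ on $B\times B$, uniformly in $j$. Also, $\|\one_BU_j\|_1/m_j\to\|U_{0,1}\|_1$. Hence, for large $j$,
\[
\langle\one_BU_j,R_j(\one_BU_j)\rangle\le-\kappa_3m_j^2,\qquad\kappa_3:=\tfrac14\|U_{0,1}\|_1^2 .
\]
Collecting these estimates, we find
\[
\langle g_j,T_{\tau_j}f_j\rangle-H\le-\delta_j^2-\kappa_3m_j^2+A\eta(\rho)s_j^2+o(s_j^2).
\]
Since $\delta_j^2+\kappa_3m_j^2\ge\frac12\min\{1,\kappa_3\}s_j^2>0$, it suffices to fix $\rho$ so small that $A\eta(\rho)\le\frac14\min\{1,\kappa_3\}$.
\end{proof}

\subsection{End of the proofs}

By Lemma \ref{test} and Proposition \ref{interval}, we know that $\mu\ge H$, that $E_N$ is a compact interval, and that there is no extremal in its interior. If $\tau\notin E_N$, then Proposition \ref{alt}, applied to a maximizing sequence with $\tau_j=\tau$, shows that $\mu(\tau)$ is attained. Assertion 3 of Theorem \ref{ThGen} is contained in Lemma \ref{test}.

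To prove assertion 1, let $\lambda<2$, and suppose that $\mu(\tau)$ is not attained at some endpoint $\tau$ of $E_N$. Choose $\tau_j\in J_N\setminus E_N$ with $\tau_j\to\tau$. Since $\mu(\tau_j)$ is attained, there are $f_j,g_j$ of norm one such that
\[
\langle g_j,T_{\tau_j}f_j\rangle=\mu(\tau_j)>H,\qquad\mu(\tau_j)\to\mu(\tau).
\]
By Proposition \ref{alt}, $(f_j)$ is vanishing and $\langle g_j,If_j\rangle\to H$. Proposition \ref{repel} then gives $\mu(\tau_j)<H$ for large $j$, a contradiction.

To prove assertion 2, let $\lambda\le1$, so that $N\in J_N$. By Theorem \ref{ThPt}, the kernel of $T_N$ is almost everywhere strictly smaller in absolute value than that of $I$. Therefore
\[
|\langle g,T_Nf\rangle|<\langle|g|,I|f|\rangle\le H\|f\|_p\|g\|_p\qquad\text{for all non-zero }f,g\in L^p .
\]
Together with Lemma \ref{test}, this shows that $\mu(N)=H$ and that $\mu(N)$ is not attained. So $N$ belongs to $E_N$, and by assertion 1 it is not an endpoint. This completes the proof of Theorem \ref{ThGen}.

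Theorem \ref{ThLap} now follows from Lemma \ref{equiv} with $m=1$. Indeed, $\lambda=n-2$ equals $1$ when $n=3$, in which case we take $[\tau_N^-,\tau_N^+]=E_N$, and it exceeds $2$ when $n\ge5$. \qed

\end{document}
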